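\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
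\newcommand{\be}{\mathbf{e}}
\newcommand{\ybul}{Y_\bullet}
\newcommand{\Bplus}{\mathbf{B}_{+}}
\newcommand{\inob}[1]{\widetilde{\Delta}_{Y_\bullet}(#1)}
\newcommand{\iss}[1]{\Delta^{-1}_{#1}}
\newcommand{\movs}[1]{\epsilon(\|#1\|;x)}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Inverted simplices and augmented base loci]
{Inverted simplices and augmented base loci: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The purpose of this paper is to give a short proof of the theorem of
K\"uronya and Lozovanu \cite{KL2} which reads off the augmented base locus of a
big divisor from its infinitesimal Newton--Okounkov bodies. Beyond basic
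properties of the objects in the statement, the proof needs only textbook
material, the deepest item being Nadel vanishing.

Let $X$ be a smooth complex projective variety of dimension $n$, and let
$\pi\colon X'\to X$ be the blow-up of a point $x$, with exceptional divisor $E$.
A flag $\ybul$ on $X'$ is \emph{infinitesimal over $x$} if $Y_1=E$ and
$Y_2\supseteq\dots\supseteq Y_n$ is a full flag of linear subspaces of
$E\simeq\PP^{n-1}$. For a big $\RR$-divisor $D$ on $X$, we write $\inob{D}$ for
the Newton--Okounkov body \cite{KKh,LM} of $\pi^*D$ with respect to such a flag.
The \emph{inverted standard simplex} $\iss{\xi}\subseteq\RR^n$ has vertices
\[
\mathbf{0},\quad \xi\be_1,\quad \xi(\be_1+\be_2),\quad\dots,\quad\xi(\be_1+\be_n).
\]

\begin{theoremA}[{\cite[Theorem 4.1]{KL2}}; Theorem~\ref{thm:main} below]
For a big $\RR$-divisor $D$ and a point $x\in X$, one has $x\notin\Bplus(D)$ if
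and only if $\inob{D}$ contains an inverted standard simplex of positive size
for one, or equivalently for every, infinitesimal flag over $x$.
\end{theoremA}

The ampleness criterion \cite[Theorem B]{KL2} is an immediate consequence. The
argument also gives the quantitative form of the theorem. Let $\xi_{\ybul}(D;x)$
be the supremum of the $\xi>0$ with $\iss{\xi}\subseteq\inob{D}$, or zero if
there are none.

\begin{theoremB}[{\cite[Theorem C]{KL2}}; Corollary~\ref{cor:seshadri} below]
For every infinitesimal flag over $x$, the number $\xi_{\ybul}(D;x)$ equals the
moving Seshadri constant $\movs{D}$.
\end{theoremB}

The difficult direction of Theorem~A leads from the simplex to
$x\notin\Bplus(D)$. In \cite{KL2} the simplex is first carried over to all flags,
by a theorem of Fulger--Koll\'ar--Lehmann \cite{FKL} and the slicing theorem of
\cite{LM}. A description of restricted base loci and Nadel vanishing then
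produce jets of adjoint bundles. The last step is the theorem of
Ein--Lazarsfeld--Musta\c t\u a--Nakamaye--Popa \cite[Theorem 6.2]{ELMNP2} that
the moving Seshadri constant, extended by zero, is continuous on $N^1(X)_\RR$.

The simplest earlier proof we know of is that of Park and Shin \cite{PS}. They
replace the adjoint bundles by volume comparisons and the nef case, and obtain
the ampleness criterion in every characteristic. Their proof of Theorem~A still
uses \cite{FKL}, slicing, restricted base loci and the continuity theorem. The
parallel result for ordinary flags \cite{CHPW} depends on \cite{ELMNP2} as well.
Much of the difficulty sits in that reference: continuity rests on the main
theorem of \cite{ELMNP2}, whose proof combines Fujita approximation for restricted
volumes with a long lifting argument. The short proof in \cite{BCL} that restricted
volumes vanish on components of $\Bplus$ does not give the limiting statement
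required, as its authors point out.

None of these results is used here. The proof has two steps.
\begin{enumerate}
\item Take $n$ sections whose valuation vectors are close to the non-zero vertices
of the simplex. One partial derivative of each shows that their multiplier ideal
has an isolated zero at $x$. Hence $\rd{mD}+A$ separates about $m\xi$ jets at $x$,
for a fixed ample divisor $A$. Only one flag is involved.
\item Along a $d$-dimensional component of $\Bplus(D)$, the sections of
$\rd{mD}+A$ cannot grow like $m^d$. This is a dimension count on one fixed
thickening of the component.
\end{enumerate}
If the continuity theorem is granted, as it is in \cite{KL2} and \cite{PS}, the
first step is already the whole proof of the difficult direction
(Remark~\ref{rem:shortcut}). The second step makes that theorem unnecessary.

Several ideas are borrowed. Reading the infinitesimal valuation as an initial
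monomial is well known; see \cite[Section 2]{KL2} and \cite{FL}. Differentiating
sections to control their multiplicities is familiar from \cite{EKL}, and
obtaining jets from an isolated zero of a multiplier ideal is the classical
method of \cite{Dem}. The plan of the second step is Nakamaye's \cite{Nak}, and
is developed in \cite[Section 5]{ELMNP2}: count sections on a thickening, make
one vanish along an ample divisor, divide, and lift. Our simplification is to
filter by the base ideals themselves instead of by order of vanishing. The
thickening can then be chosen once, by a doubling argument, and the lifting comes
from the elementary inclusion $\fa\cap\fc\subseteq\sJ(\fa^{\eta}\fc^{1-\eta})$.

Section~1 lists the standard facts we rely on. Section~2 carries out the first
step. Section~3 contains the second step and the proofs of both theorems.

\section{Notation and preliminaries}

\subsection{Notation}
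Throughout, $X$ is a smooth complex projective variety of dimension $n\geq1$,
$x\in X$ is a closed point with ideal $\m_x$, and $D$ is a big $\RR$-divisor.
For an $\RR$-divisor $G$ we put $\{G\}=G-\rd{G}$ and
\[
H^0(G)=\{f\in\CC(X)^*\mid \ddiv(f)+G\geq0\}\cup\{0\}=H^0(X,\sO_X(\rd{G})).
\]
The base ideal of $|\rd{G}|$ is denoted by $\fb(G)$. Away from $\Supp G$ it is
generated by the functions in $H^0(G)$. An integral divisor $L$ \emph{separates
$k$-jets at $x$} if $H^0(L)\to\sO_X(L)\otimes\sO_X/\m_x^{k+1}$ is onto.

\subsection{Augmented base loci and moving Seshadri constants}
The locus $\Bplus(D)$ is the intersection of the supports of all effective
$\RR$-divisors $F$ for which $D-F$ is ample. It is empty exactly when $D$ is
ample. It equals the stable base locus of $D-P$ whenever $P$ is a sufficiently
small ample $\RR$-divisor and $D-P$ is rational \cite[Section 1]{ELMNP1}.

The Seshadri constant of a nef $\RR$-divisor $P$ is
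$\epsilon(P;x)=\inf_C (P\cdot C)/\mult_xC$, where $C$ runs over the irreducible
curves through $x$. On the ample cone it is positive and concave, hence
continuous. If $P$ is ample and integral, and $k_m$ is the largest order of jets
separated by $mP$ at $x$, then $k_m/m\to\epsilon(P;x)$
\cite[Theorem 5.1.17]{PAG}.

For $x\notin\Bplus(D)$, the moving Seshadri constant is
$\movs{D}=\sup\epsilon(P;x)>0$. The supremum is over all birational morphisms
$f\colon Y\to X$ from smooth projective varieties that are isomorphisms over a
neighbourhood of $x$, and all decompositions $f^*D=P+F$ with $P$ ample, $F$
effective and $x\notin\Supp F$. For $x\in\Bplus(D)$ one sets $\movs{D}=0$.

\subsection{Newton--Okounkov bodies}\label{ss:bodies}
Let $\nu$ be the valuation of an infinitesimal flag $\ybul$ over $x$. If $D$ is
rational, $\inob{D}$ is the closure of the set of vectors $\nu(\pi^*s)/p$, where
$pD$ is integral and $s$ is a non-zero section of $\sO_X(pD)$. For real $D$ it is
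the fibre over $\pi^*D$ of the global cone of \cite[Section 4]{LM}. Equivalently
\cite[Section 1]{KL1}, it is the closure of the convex set
\[
\{\nu(G)\mid G\text{ an effective $\RR$-divisor on $X'$, }G\equiv\pi^*D\}.
\]
Thus $\inob{D}$ is homogeneous and depends only on the numerical class of $D$.
Moreover $\inob{D}\subseteq\inob{D+P}$ for ample $P$, because $P$ is equivalent
to an effective $\RR$-divisor missing $x$.

\subsection{Multiplier ideals}\label{ss:multiplier}
Let $\fa,\fc$ be non-zero ideal sheaves and $\alpha,\beta\geq0$ rational numbers.
If $\mu\colon Y\to X$ is a log resolution on which the ideals become
$\sO_Y(-F_\fa)$ and $\sO_Y(-F_\fc)$, then
\[
\sJ(\fa^\alpha\fc^\beta)=\mu_*\sO_Y\big(K_{Y/X}-\rd{\alpha F_\fa+\beta F_\fc}\big).
\]
A divisor which dominates $F_\fa$ and $F_\fc$ dominates their convex combinations,
so
\begin{equation}\label{eq:convex}
\fa\cap\fc\subseteq\sJ(\fa^{\eta}\fc^{1-\eta})\qquad\text{for rational }0<\eta<1.
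\end{equation}
We use the following facts from \cite[Sections 9.2, 9.4 and 9.5]{PAG}.
\begin{enumerate}
\item[(M1)] If $\fc\subseteq\m_x^{p(n+k)}$, then
$\sJ(\fc^{1/p})\subseteq\sJ(\m_x^{n+k})=\m_x^{k+1}$. If $\ord_y\fc<p$, then
$\sJ(\fc^{1/p})$ is trivial at $y$.
\item[(M2)] (Nadel vanishing.) Let $L,L_1,L_2$ be integral divisors such that
$\fa\otimes\sO_X(L_1)$ and $\fc\otimes\sO_X(L_2)$ are globally generated. If
$P=L-K_X-\alpha L_1-\beta L_2$ is ample, then
$\sJ(\fa^\alpha\fc^\beta)\otimes\sO_X(L)$ has no higher cohomology. If $P-nA$ is
ample for a very ample $A$, this sheaf is also globally generated, by
Castelnuovo--Mumford regularity.
\end{enumerate}
The case of trivial ideals has a convenient consequence.
\begin{enumerate}
\item[(M3)] Let $\sF$ be a coherent sheaf, $P$ an ample $\RR$-divisor, and $G_m$
integral divisors with $G_m-mP$ bounded in $N^1(X)_\RR$. Then
$\sF\otimes\sO_X(G_m)$ is globally generated for $m\gg0$.
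\end{enumerate}
Indeed, take a very ample $A$ with $\sF\otimes\sO_X(A)$ globally generated. By
(M2), $G_m-A$ is free for $m\gg0$.

\section{Infinitesimal Newton--Okounkov bodies and jets}

Fix an infinitesimal flag $\ybul$ over $x$. Choose local parameters
$u_1,\dots,u_n$ at $x$ such that, in the induced homogeneous coordinates on $E$,
the subspace $Y_{i+1}$ is given by $u_1=\dots=u_i=0$. Order exponent vectors first
by total degree and then lexicographically. For $0\neq f\in\sO_{X,x}$, let
$a(f)=(a_1,\dots,a_n)$ be the least exponent in the Taylor series of $f$.
Substituting $u_i=u_ny_i$ for $i<n$ shows that
\[
\nu(\pi^*f)=(a_1+\dots+a_n,\,a_1,\dots,a_{n-1}).
\]
So $\nu$ and $a$ differ by a linear automorphism of $\RR^n$, under which the
vertices of $\iss{\xi}$ correspond to the exponents
$\mathbf{0},\xi\be_1,\dots,\xi\be_n$.

\begin{lemma}\label{lem:isolated}
Let $f_1,\dots,f_n\in\sO_{X,x}$ be non-zero, and suppose that
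$\sum_{j\neq i}a_j(f_i)<p$ for every $i$. Then $\min_i\ord_yf_i<p$ for all
$y\neq x$ in a neighbourhood of $x$.
\end{lemma}

\begin{proof}
Put $g_i=\prod_{j\neq i}(\partial/\partial u_j)^{a_j(f_i)}f_i$. This operator
shifts the exponents of all surviving monomials by the same vector, and the least
monomial of $f_i$ survives. Hence the least monomial of $g_i$ is a power of
$u_i$. By the choice of the order, setting $u_1=\dots=u_{i-1}=0$ in the lowest
degree form of $g_i$ leaves only this term. The lowest degree forms of
$g_1,\dots,g_n$ therefore have no common zero in $\PP^{n-1}$, and so the $g_i$
have no common zero in a punctured neighbourhood of $x$. Each $g_i$ is a
derivative of $f_i$ of order less than $p$, whence the claim.
\end{proof}

The next statement plays the role of \cite[Proposition 4.9]{KL2}, where the
simplex is assumed to be present for all flags.

\begin{proposition}\label{prop:jets}
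Suppose that $\iss{\xi}\subseteq\inob{D}$ for one infinitesimal flag over $x$. Let
$k\geq0$ be an integer with $n+k<\xi$, and $L$ an integral divisor with
$L-K_X-D$ ample. Then $L$ separates $k$-jets at $x$.
\end{proposition}

\begin{proof}
Adding a small ample divisor to $D$ preserves the hypotheses, so we may assume
that $D$ is rational. Choose sections $s_1,\dots,s_n$ of $\sO_X(pD)$ with
$a(s_i)/p$ so close to $\xi\be_i$ that
\[
\ord_xs_i\geq p(n+k)\qquad\text{and}\qquad\sum_{j\neq i}a_j(s_i)<p.
\]
(A common $p$ is obtained by taking powers.) Let $\fc$ be the ideal sheaf they
generate, and $\sJ=\sJ(\fc^{1/p})$. By (M1) and Lemma~\ref{lem:isolated}, we have
$\sJ\subseteq\m_x^{k+1}$, and $x$ is an isolated zero of $\sJ$. By (M2), $H^0(L)$
surjects onto $H^0(X,\sO_X(L)\otimes\sO_X/\sJ)$. The stalk at $x$ is a direct
summand of the latter, and it surjects onto $\sO_X(L)\otimes\sO_X/\m_x^{k+1}$.
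\end{proof}

\section{Augmented base loci and moving Seshadri constants}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For a big $\RR$-divisor $D$ on a smooth complex projective variety $X$ and a
point $x\in X$, the following conditions are equivalent.
\begin{enumerate}
\item $x\notin\Bplus(D)$.
\item $\xi_{\ybul}(D;x)>0$ for every infinitesimal flag $\ybul$ over $x$.
\item $\xi_{\ybul}(D;x)>0$ for some infinitesimal flag $\ybul$ over $x$.
\end{enumerate}
In particular, $D$ is ample if and only if \textup{(2)}, or equivalently
\textup{(3)}, holds at every point.
\end{theorem}

Clearly (2) implies (3). We begin with the standard implication
$(1)\Rightarrow(2)$, in quantitative form.

\begin{proposition}\label{prop:easy}
If $x\notin\Bplus(D)$, then $\xi_{\ybul}(D;x)\geq\movs{D}>0$ for every
infinitesimal flag over $x$.
\end{proposition}

\begin{proof}
Let $0<\xi<\movs{D}$ be rational, and take a decomposition $f^*D=P+F$ as in the
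definition, with $\epsilon(P;x)>\xi$. After moving a small effective ample
$\RR$-divisor missing $x$ from $P$ to $F$, we have $f^*D\equiv P+F$ with the same
properties and with $P$ rational. For large and divisible $m$, the divisor $mP$
separates $m\xi$-jets at $x$. So there are $G_0,\dots,G_n\in|mP|$ whose local
equations have $m\xi$-jets $1,u_1^{m\xi},\dots,u_n^{m\xi}$. The divisors
$f_*(\frac1mG_i+F)\equiv D$ are effective, and the valuation vectors of their
pull-backs to $X'$ are the vertices of $\iss{\xi}$.
\end{proof}

\subsection{Sections along a component of the augmented base locus}\label{ss:growth}

All our invariants are numerical, so from now on we assume that $x\notin\Supp D$.
We fix an effective very ample divisor $A$, missing $x$, which is so positive that
\begin{equation}\label{eq:A}
A-D\quad\text{and}\quad A-K_X+\Theta\quad\text{are ample}
\end{equation}
for every $\RR$-divisor $\Theta$ supported on $\Supp D$ with coefficients in
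$[-1,1]$.

We say that a section of a line bundle \emph{lies in} an ideal sheaf if its local
expressions do. The following lemma removes a divisor $H$ from such a section.

\begin{lemma}\label{lem:division}
Let $\fa,\fc,\sJ$ be ideal sheaves with $\fa\cap\fc\subseteq\sJ$, and $T$ an
integral divisor such that $\sJ\otimes\sO_X(T)$ is globally generated and has
vanishing $H^1$. Let $H$ be an effective divisor containing no associated point of
$\sO_X/(\fa+\fc)$ or of $\sO_X/\sJ$. If a global section $\sigma$ of $\sO_X(T+H)$
lies in $\fc$ and in $\fa+\sO_X(-H)$, then it lies in $\fb(T)$.
\end{lemma}

\begin{proof}
Let $h$ be the section defining $H$. Locally $\sigma=g+hf$ with $g\in\fa$. Then
$hf\in\fa+\fc$, so $f=f'+f''$ with $f'\in\fa$ and $f''\in\fc$. Therefore
\[
\sigma-hf''=g+hf'\in\fa\cap\fc\subseteq\sJ,
\]
and $\sigma$ lies in $\sO_X(-H)+\sJ$. The obstruction to decomposing $\sigma$
globally in this way belongs to $H^1$ of the sheaf
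$(\sO_X(-H)\cap\sJ)\otimes\sO_X(T+H)\simeq\sJ\otimes\sO_X(T)$, so it vanishes.
Thus $\sigma=h\sigma_1+\sigma_2$, where $\sigma_1$ is a global section of
$\sO_X(T)$ and $\sigma_2$ lies in $\sJ$. Finally, $\sJ\subseteq\fb(T)$ by global
generation.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $V$ be an irreducible component of $\Bplus(D)$ through $x$, of dimension
$d\geq0$. There is no $c>0$ such that the image of the restriction map
$H^0(\lambda D+A)\to\CC(V)$ has dimension at least $c\lambda^d/d!$ for all real
$\lambda\gg0$.
\end{proposition}

\begin{proof}
Suppose that $c$ exists, and let $R$ be the local ring of $X$ at the generic point
of $V$. As $D$ and $A$ miss $x$, all the spaces $H^0(\lambda D-jA)$ are contained
in $R$. For $\lambda\gg0$, choose a subspace $W_\lambda\subseteq H^0(\lambda D+A)$
of dimension at least $c\lambda^d/d!$ which injects into $\CC(V)$. Its non-zero
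elements are units of $R$.

\smallskip
\emph{Step 1: a thickening of $V$.}
For $j\in\ZZ$, let $I_j\subseteq R$ be the ideal generated by all the spaces
$H^0(\lambda D-jA)$ with $\lambda>0$. Then
\[
R=I_{-1}\supseteq I_0\supseteq I_1\supseteq\cdots,\qquad I_iI_j\subseteq I_{i+j}.
\]
The ideal $I_1$ is proper: a unit in $H^0(\lambda D-A)$ would give
$\lambda D\sim A+F$ with $F\geq0$ and $V\not\subseteq\Supp F$. It also has finite
colength. Indeed, $\Bplus(D)$ is the base locus of $|m(D-P)|$ for a suitable ample
$P$ and all large and divisible $m$. Since $\rd{mD}-A-m(D-P)$ is then free by
(M3), the zeros of $\fb(mD-A)$ are contained in $\Bplus(D)$, of which $V$ is a
component.

Put $\ell(t)=\length(R/I_t)$. For $t\geq1$ we have
$1\leq\ell(t)\leq\length(R/I_1^t)=O(t^n)$, so $\ell(2t)\leq2^{n+1}\ell(t)$ for
infinitely many $t$. Fix first a rational $\eta\in(0,1)$, and then an integer $t$,
such that
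\begin{equation}\label{eq:choices}
2^{n+1}\ell(1)\,(A^d\cdot V)\,d\,\eta<c,\qquad \eta t\geq n+3,\qquad
\ell(2t)\leq2^{n+1}\ell(t).
\end{equation}
The ideal $I_{2t}$ is generated by finitely many functions, each in some
$H^0(\lambda D-2tA)$. Fix a large integer $p$, and multiply each generator by a
non-zero element of the corresponding $W_{p-\lambda}$. This shows that the ideal
sheaf
\[
\fa=\fb(pD-(2t-1)A)
\]
satisfies $I_{2t}\subseteq\fa R\subseteq I_1$. Let $\fq$ be the primary component
of $\fa$ along $V$, and $Z$ the subscheme it defines. Then $Z$ is supported on $V$,
with length at most $\ell(2t)$ at the generic point.

\smallskip
\emph{Step 2: a large space of sections.}
For each $j$ with $-1\leq j<t$, choose a minimal system of generators of the
$R$-module $I_j/I_{j+1}$ among the elements of the spaces $H^0(\lambda D-jA)$. List
all of them as $g_1,\dots,g_N$, with $g_i\in H^0(\lambda_iD-j_iA)$ chosen for the
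index $j_i$. Each $I_j/I_{j+1}$ is annihilated by $I_1$, so
\begin{equation}\label{eq:N}
N\geq\ell(t)/\ell(1).
\end{equation}
Everything chosen so far now stays fixed, and $m$ is a large integer. Set
$U_m=\bigoplus_{i=1}^NW_{m-\lambda_i}$. To $0\neq(w_i)\in U_m$ we attach the
function $s=\sum g_iw_i$ and the index $j=\min\{j_i\mid w_i\neq0\}$. Then
\begin{equation}\label{eq:s}
s\in H^0(mD-(j-1)A)\qquad\text{and}\qquad s\notin I_{j+1}.
\end{equation}
The second assertion holds because a relation among minimal generators of
$I_j/I_{j+1}$ cannot have a unit as a coefficient. By the first, $s$ is a section
of $M=\rd{mD}+2A$.

\smallskip
\emph{Step 3: restriction to $Z\cap H$ is injective.}
Put $q=\lceil\eta m\rceil$ and $r=\eta p+(1-\eta)m$. For $-1\leq j<t$ define
\[
\fc_j=\fb(mD-(j-1)A),\qquad \sJ_j=\sJ(\fa^{\eta}\fc_j^{1-\eta}),\qquad
T_j=\rd{rD}-(j+1)A.
\]
Here $\fc_j\neq0$, since $D$ is big and $m$ is large. With
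$\Theta=\eta\{pD\}+(1-\eta)\{mD\}-\{rD\}$ we have
\begin{multline*}
T_j-K_X-\eta\big(\rd{pD}-(2t-1)A\big)-(1-\eta)\big(\rd{mD}-(j-1)A\big)-nA\\
=\big(\eta(2t-j)-n-2\big)A-K_X+\Theta,
\end{multline*}
which is ample by \eqref{eq:A} and \eqref{eq:choices}. Choose $H\in|qA|$ avoiding
the finitely many associated points of $\sO_Z$, of the $\sO_X/(\fa+\fc_j)$, and of
the $\sO_X/\sJ_j$. By (M2) and \eqref{eq:convex}, Lemma~\ref{lem:division} applies
to $\fa,\fc_j,\sJ_j,T_j,H$ for every $j$. We claim that for $m\gg0$ the linear map
\[
U_m\longrightarrow H^0(Z\cap H,\sO_{Z\cap H}(M)),\qquad (w_i)\longmapsto s|_{Z\cap H},
\]
is injective.

Suppose that a non-zero element is in the kernel, with $s$ and $j$ as in
\eqref{eq:s}. As a section of $\sO_X(M)$, $s$ lies in $\fc_j$ and in
$\fq+\sO_X(-H)$. The class of $T_j+H-M$ differs from $\eta m(A-D)$ by an amount
bounded independently of $m$ and $j$. By (M3), the sheaf
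$(\fa:\fq)\otimes\sO_X(T_j+H-M)$ is globally generated for $m\gg0$. Since
$\fa R=\fq R$, it has a global section $v$ that does not vanish identically on $V$.
Now $vs$ is a section of $\sO_X(T_j+H)$ lying in $\fc_j$ and in $\fa+\sO_X(-H)$.
By Lemma~\ref{lem:division} it lies in $\fb(T_j)$. Hence
$s\in\fb(T_j)R\subseteq I_{j+1}$, contrary to \eqref{eq:s}.

\smallskip
\emph{Step 4: the count.}
For $m\gg0$ the divisor $mA-M$ is free, by (M3). Multiplying by a section that
vanishes at no associated point of $Z\cap H$, we get from Step~3 that
\[
\dim U_m\leq h^0(\sO_{Z\cap H}(mA))=\chi(\sO_Z(mA))-\chi(\sO_Z((m-q)A)).
\]
The equality is Serre vanishing on the fixed scheme $Z$, as $m-q\to\infty$. Divide
by $m^d/d!$ and let $m\to\infty$. Using \eqref{eq:N} and the bound on the generic
length of $Z$, we find
\[
\frac{\ell(t)}{\ell(1)}\,c\ \leq\ \ell(2t)\,(A^d\cdot V)\big(1-(1-\eta)^d\big)
\ \leq\ 2^{n+1}\ell(t)\,(A^d\cdot V)\,d\,\eta.
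\]
This contradicts the choice of $\eta$ in \eqref{eq:choices}.
\end{proof}

\subsection{From inverted simplices to local ampleness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only $(3)\Rightarrow(1)$ remains. Let $\iss{\xi}\subseteq\inob{D}$ with $\xi>0$, and
put $L_\lambda=\rd{\lambda D}+A$. By \eqref{eq:A}, the divisor
$L_\lambda-K_X-\lambda D$ is ample. Proposition~\ref{prop:jets}, applied to
$\lambda D$, shows that for all real $\lambda\gg0$
\begin{equation}\label{eq:jets}
L_\lambda\text{ separates $k_\lambda$-jets at $x$, where }
k_\lambda=\lceil\lambda\xi\rceil-n-1.
\end{equation}
Suppose that $x$ lies on a component $V$ of $\Bplus(D)$, of dimension $d$. The
image of $H^0(\lambda D+A)$ in $\sO_{V,x}\subseteq\CC(V)$ surjects onto
$\sO_{V,x}/\m_x^{k_\lambda+1}\sO_{V,x}$, whose dimension is asymptotic to
$\mult_x(V)(\lambda\xi)^d/d!$. This contradicts Proposition~\ref{prop:growth},
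with $c=\xi^d/2$.
\end{proof}

\begin{corollary}\label{cor:seshadri}
For every $x\in X$ and every infinitesimal flag $\ybul$ over $x$, one has
$\xi_{\ybul}(D;x)=\movs{D}$. In particular, the left-hand side does not depend on
the flag.
\end{corollary}

\begin{proof}
If $x\in\Bplus(D)$, both sides vanish by Theorem~\ref{thm:main}. Otherwise, by
Proposition~\ref{prop:easy}, it suffices to show that $\iss{\xi}\subseteq\inob{D}$
with $\xi>0$ implies $\movs{D}\geq\xi$. Write $D=P+F$ with $P$ ample and $F$
effective and missing $x$. Fix $b>0$ such that $bP-A$ is ample. Then
\[
(\lambda+b)D=L_\lambda+(bP-A)+(\{\lambda D\}+bF).
\]
For $\lambda\gg0$, resolve the base ideal of $L_\lambda$ by a sequence
$f\colon Y\to X$ of blow-ups with smooth centres away from $x$. The moving part $M$
of $f^*L_\lambda$ is free, and separates $k_\lambda$-jets at $x$ by
\eqref{eq:jets}. Given an irreducible curve $C\subseteq Y$ through $x$, some member
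of $|M|$ has as its lowest degree form at $x$ a form of degree $k_\lambda$ that
vanishes on no tangent line of $C$. This member does not contain $C$, so
$M\cdot C\geq k_\lambda\mult_xC$.

Choose an effective $f$-exceptional $\RR$-divisor $G$ with $f^*(bP-A)-G$ ample.
Then $M+f^*(bP-A)-G$ is ample, with Seshadri constant at least $k_\lambda$ at $x$.
Subtracting it from $(\lambda+b)f^*D$ leaves an effective divisor missing $x$. Hence
$\movs{D}\geq k_\lambda/(\lambda+b)$, which tends to $\xi$.
\end{proof}

\begin{remark}\label{rem:shortcut}
With the results of \cite{ELMNP2} that the earlier proofs quote, one can stop at
\eqref{eq:jets}. It gives $\movs{L_\lambda}\geq k_\lambda$ by the description of
moving Seshadri constants through jets \cite[Proposition 6.6]{ELMNP2}. Since
$L_\lambda/\lambda\to D$, continuity \cite[Theorem 6.2]{ELMNP2} yields
$\movs{D}\geq\xi>0$, and so $x\notin\Bplus(D)$. Lemma~\ref{lem:division} and
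Proposition~\ref{prop:growth} serve only to replace that citation by a proof.
\end{remark}

\end{document}
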